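\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\def\T{{\scriptscriptstyle\mathsf T}}
\def\d{\,\mathrm d}
\def\ii{\mathrm i}
\def\pr{\text{pr}}
\def\obs{\text{obs}}
\def\bH{\bm H}
\def\bX{\bm X}
\def\btau{\bm\tau}
\def\I{\mathcal I}
\def\See{S_{\varepsilon\varepsilon}}
\def\Sdd{S_{\delta\delta}}
\def\Stt{S_{\tau\tau}}
\def\sumn{\sum_{i=1}^n}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Optimal Estimation of Sharp Bounds on\\ Treatment Effect Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A randomized experiment cannot identify the treatment effect variation that covariates leave unexplained. This variation can be bounded, and the bounds tighten when they are computed within covariate strata. We determine how accurately the sharp bounds can be estimated from the randomization alone. First, we find the minimax absolute error, including its leading constant, for strata of arbitrary sizes. With $n$ units, $J$ equal strata and outcomes in $[0,1]$, it is asymptotically $\sqrt{J/(2\pi n)}$ as $J$ and $n/J$ grow, whatever the fraction treated. Second, we show that consistent estimation is possible if and only if $J=o(n)$, even for unbounded outcomes; the previous sufficient condition was $J^2\log J=o(n)$. Third, we give finite-sample confidence limits whose worst-case conservativeness is optimal to first order. Fourth, for continuous covariates we construct an interval that is valid for every finite population. Under random sampling it converges to the sharp identified set with no smoothness assumption, and it adapts to average smoothness of any order up to one at the minimax rate. The minimax risk and the confidence limits for strata extend to noncompliance.
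\end{abstract}

\section{Introduction}

The variance of the individual treatment effects measures how much an average effect conceals, and it is the unidentifiable term in the variance formula of \citet{neyman}. Building on \citet{heckman} and \citet{djebbari}, \citet{dfm} split this variance into a systematic part explained by covariates and an idiosyncratic remainder. Their Theorem~4 gives Fr\'echet--Hoeffding bounds on the remainder, which in turn bound an $R^2$ for treatment effects. These bounds are sharp given the marginal distributions of the regression residuals. Applying the same inequalities conditionally on the covariates gives tighter bounds \citep{fan,wang}. Finer conditioning, however, leaves fewer units for each conditional distribution, so the question is how much of this gain an experiment can deliver.

In the finite population framework, \citet{aronow} estimate the bounds without covariates. The closest work to ours is \citet{wang}, who derive the sharp bounds for $J$ strata. They prove consistency of a plug-in estimator when $J^2\log J=o(n)$, each stratum has at least a constant multiple of $n/J$ units, and fourth moments are bounded. Under independent sampling, \citet{ji} obtain asymptotically valid limits by duality, which are sharp when the conditional distributions are estimated well. For a scalar outcome and $d$ continuous covariates, \citet{lina} obtain the rate $n^{-1/(d+2)}$, up to a logarithmic factor, under a Lipschitz condition. \citet{linb} obtain faster rates for smooth densities bounded away from zero. \citet{du} give sharp randomization inference for a different target, the quantiles of the individual effects. We know of no earlier minimax lower bound for estimating the conditional variance bounds.

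This paper gives matching upper and lower bounds. First, we show that the minimax absolute error for the stratified bounds is, to first order,
\[
\frac1{2n}\sum_{j=1}^J E\,\bigl|\text{sum of $m_j$ independent random signs}\bigr|,
\]
where $m_1,\ldots,m_J$ are the stratum sizes and the outcomes lie in $[0,1]$. In a balanced experiment with a fixed number of regressors, this is accurate to $O(n^{-1/2})$ for every stratification. No other design does better. It follows that $J=o(n)$ is necessary and sufficient for consistency. We need no condition on the individual stratum sizes, and uniform integrability of the squared outcomes replaces fourth moments.

Second, we turn the estimator into finite-sample confidence limits for the idiosyncratic variation and the $R^2$. Third, for $d$ continuous covariates we give one randomization-valid interval that attains the minimax rate $(n\log n)^{-s/(2s+d)}$ over classes of average smoothness $s$, for all $0<s\le1$ at once. The class with $s=1$ contains that of \citet{lina}. Finally, we extend the stratified results to noncompliance.

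Several of our tools come from earlier work. The reduction to thresholds is a form of Hoeffding's covariance identity \citep[see][]{lehmann}. \citet{hull} and \citet{sudijono} use the same $\pm1$ scores and similar symmetric priors in their minimax theory for the average effect. Estimating an absolute value through an unbiasedly estimable approximation, and bounding the risk below by matching moments, are due to \citet{lepski}; see also \citet{cai}. \citet{han} obtain the rate $(n\log n)^{-s/(2s+1)}$ for $L_1$ norms in Gaussian white noise. All proofs are in the Appendix.

\section{Framework for Bounding Treatment Effect Variation}

\subsection{Setup and notation}

Unit $i=1,\ldots,n$ has fixed potential outcomes $Y_i(1)$ and $Y_i(0)$, effect $\tau_i=Y_i(1)-Y_i(0)$, and covariate vector $\bX_i\in\mathbb R^K$, which includes an intercept. We call the array of potential outcomes the \emph{population}. Outcomes lie in $[0,1]$ except in Section~\ref{sec:unbounded}. Complete randomization assigns $n_1\ge1$ units to treatment ($T_i=1$) and the other $n_0\ge1$ to control, and we observe $Y_i^\obs=Y_i(T_i)$. Write
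\[
p_t=n_t/n,\qquad B=\frac1{2\min(p_1,p_0)}\ge1 .
\]
The experiment is \emph{balanced} if $n_1=n_0$, that is, if $B=1$.

Let $\bH$ be the orthogonal projection onto the columns of the covariate matrix, which has rank $K$. With $\btau=(\tau_1,\ldots,\tau_n)^\T$ and average effect $\bar\tau$, define
\[
Q=\frac1n\sumn\tau_i^2,\qquad \Delta=\frac1n\btau^\T\bH\btau .
\]
The systematic, idiosyncratic and total variation of \citet{dfm} are then
\[
\Sdd=\Delta-\bar\tau^2,\qquad \See=Q-\Delta,\qquad \Stt=\Sdd+\See,
\]
and $R^2_\tau=\Sdd/\Stt$. With an intercept only, $\See=\Stt$.

\subsection{Bounds within strata}

Pretreatment information divides the units into strata $\I_1,\ldots,\I_J$ of sizes $m_1,\ldots,m_J\ge1$. Let $F_{tj}$ be the empirical distribution function of $Y_i(t)$ in stratum $j$, and set
\[
Q_L=\sum_{j}\frac{m_j}n\int_0^1\{F_{1j}^{-1}(u)-F_{0j}^{-1}(u)\}^2\d u,\qquad
Q_U=\sum_{j}\frac{m_j}n\int_0^1\{F_{1j}^{-1}(u)-F_{0j}^{-1}(1-u)\}^2\d u .
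\]
These are the smallest and largest values of $Q$ over all ways of re-pairing the treatment and control outcomes within strata \citep{wang}. Our targets are the resulting bounds
\[
S_L=Q_L-\Delta\ \le\ \See\ \le\ Q_U-\Delta=S_U .
\]
If $\bX_i$ is constant within strata, re-pairing changes neither $\Delta$ nor the marginal distributions of the regression residuals. The bounds are then sharp, and they lie inside those of \citet[Theorem 4]{dfm}. For $K=1$ they are the bounds of \citet{wang}. Our theorems hold for any $\bX_i$.

We analyze the bounds by dichotomizing the two potential outcomes at separate thresholds. For $(x,y)\in[0,1]^2$, let $\zeta_i(x,y)=I\{Y_i(1)>x\}-I\{Y_i(0)>y\}$. With $v(y)=y(1-y)$, define
\[
\Lambda=\frac1n\iint\sum_{j}\Bigl|\sum_{i\in\I_j}\zeta_i\Bigr|,\qquad
M=\frac1n\sumn\bigl[v\{Y_i(1)\}+v\{Y_i(0)\}\bigr].
\]
Double integrals are always over $(x,y)\in[0,1]^2$. A star marks a quantity computed after replacing every control outcome by one minus that outcome.

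\begin{lemma}\label{lem:rep}
$Q=n^{-1}\iint\sum_i|\zeta_i|-M$ and $Q+Q^*=1-2M$. Moreover,
\[
Q_L=\Lambda-M,\qquad Q_U=1-M-\Lambda^* .
\]
\end{lemma}

The term $M$ is a sum of two population means and $\Delta$ is a low-rank quadratic form. The difficulty therefore lies in the absolute values in $\Lambda$.

\section{Estimating the bounds for the ITT}

\subsection{Randomization-based estimator}

Let $\kappa(m)$ be the expected absolute value of a sum of $m$ independent symmetric signs. It is nondecreasing, with $\kappa(1)=1$ and $\kappa(m)\sim\sqrt{2m/\pi}$. The second and fourth moments of the sum give $\sqrt{m/3}\le\kappa(m)\le\sqrt m$. The stratification enters our results through
\begin{equation}\label{eq:psi}
\psi=\frac1n\sum_{j=1}^J\kappa(m_j),\qquad\text{which satisfies}\qquad
\max\Bigl\{\frac Jn,\frac1{\sqrt{3n}}\Bigr\}\le\psi\le\sqrt{\frac Jn}.
\end{equation}

We start from unbiased scores for $\zeta_i$ and $\tau_i$:
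\[
\widehat\zeta_i(x,y)=\frac{T_i}{p_1}\{I(Y_i^\obs>x)-\tfrac12\}-\frac{1-T_i}{p_0}\{I(Y_i^\obs>y)-\tfrac12\},\qquad
\widehat\tau_i=\iint\widehat\zeta_i .
\]
They lie in $[-B,B]$. We estimate $M$ and $\Delta$ by
\[
\widehat M=\frac1n\sumn\frac{v(Y_i^\obs)}{p_{T_i}},\qquad \widehat\Delta=\frac1n\widehat\btau^\T\bH\widehat\btau .
\]
In a balanced experiment the scores $\widehat\zeta_i$ are signs, and we simply substitute them into $\Lambda$. Unbalanced scores are noisier, and the extra noise inflates the absolute value. To remove this inflation, define for $z\in\mathbb R^m$ and $\lambda\ge0$
\[
g_\lambda(z)=\Bigl|\sum_lz_l\Bigr|+\frac2\pi\int_0^{\lambda/\sqrt m}
\re\Bigl\{\prod_l\exp(\ii\omega z_l)-\prod_l(\cos\omega+\ii z_l\sin\omega)\Bigr\}\frac{\d\omega}{\omega^2},
\]
where $\ii^2=-1$, and let $\widehat\Lambda=n^{-1}\iint\sum_jg_\lambda(\widehat\zeta_i:i\in\I_j)$. Our estimators are
\[
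\widehat S_L=\widehat\Lambda-\widehat M-\widehat\Delta-\psi/2,\qquad
\widehat S_U=1-\widehat M-\widehat\Lambda^*-\widehat\Delta+\psi/2 .
\]
The bias of $\widehat\Lambda$ lies essentially between $0$ and $\psi$, and the shift by $\psi/2$ centers it.

The choice of $\lambda$, a bound $b_n$ on the remaining bias, and a remainder rate $r_n$ are as follows:
\[
\begin{array}{llll}
\text{balanced:}&\lambda=0,& b_n=0,& r_n=n^{-1/2};\\[3pt]
\text{otherwise:}&\lambda^2=\log(2+n\psi^2)/(8B^2),& b_n=3\psi/\lambda,& r_n=\psi/\sqrt{\log(2+n\psi^2)}.
\end{array}
\]
The random errors of $\widehat\Delta$ and of the full estimators will be bounded by
\[
e_\Delta=\frac{3B}{\sqrt n}+\frac{2BK}n,\qquad e_n=\frac{7B\exp(2B^2\lambda^2)}{\sqrt n}+e_\Delta .
\]

\subsection{Minimax risk}

The following theorem is our main result. It holds for every sample size, stratification and covariate matrix.

\begin{theorem}\label{thm:main}
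Let $S$ be either $S_L$ or $S_U$, and let $\widehat S$ be the corresponding estimator above.

(i) For every population with outcomes in $[0,1]$,
\[
E|\widehat S-S|\le\frac\psi2+b_n+e_n\le\frac\psi2+CB\Bigl(\frac Kn+r_n\Bigr),
\]
where $C$ is a universal constant.

(ii) For every estimator $\check S$, there is a population with binary outcomes for which
\[
E|\check S-S|\ge\frac\psi2-\frac K{2n}.
\]
This remains true under any design in which the assignment does not depend on the outcomes.
\end{theorem}

Call the smallest achievable value of $\sup E|\check S-S|$, with the supremum over populations, the \emph{minimax risk}. Theorem~\ref{thm:main} shows that it has order $\psi$ whenever $B$ is bounded and $K\le n\psi/2$. The constant is exact once $n\psi^2$, which acts as an effective number of strata, is large.

\begin{corollary}\label{cor:const}
If $B$ is bounded, $n\psi^2\to\infty$ and $K=o(n\psi)$, the minimax risk is $\{1+o(1)\}\psi/2$. In particular, for $J$ equal strata with $J\to\infty$, $n/J\to\infty$ and $K\le J$, it is
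\[
\{1+o(1)\}\sqrt{\frac J{2\pi n}} .
\]
For strata of fixed size $m$ and $K=o(n)$, it converges to $\kappa(m)/(2m)$.
\end{corollary}

The limits for $m=1,2,3,4$ are $1/2$, $1/4$, $1/4$ and $3/16$. The leading term does not depend on the fraction treated, and neither blocking nor pairing reduces it. The reason is that it reflects non-identification. A population with no treatment effects cannot be distinguished from one in which treatment flips every binary outcome. In the second population the flips fail to cancel exactly within strata, and this chance imbalance makes $Q_L$ close to $\psi$.

\subsection{Confidence limits and the fraction of variation explained}

For $0<\alpha<1/2$, define
\[
\widehat L=\widehat S_L-\psi/2-b_n-2e_n/\alpha,\qquad
\widehat U=\widehat S_U+\psi/2+b_n+2e_n/\alpha .
\]

\begin{theorem}\label{thm:ci}
(i) For every population, with probability at least $1-\alpha$,
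\[
S_L-\psi-2b_n-4e_n/\alpha\le\widehat L\le S_L\le\See\le S_U\le\widehat U\le S_U+\psi+2b_n+4e_n/\alpha .
\]
(ii) Suppose that $\check L$ satisfies $\pr(\check L\le\See)\ge1-\alpha$ for every population. Then for some binary population,
\[
\pr\Bigl\{S_L-\check L\ge\psi-\frac1\alpha\Bigl(\frac Kn+\frac1{\sqrt n}\Bigr)\Bigr\}\ge1-2\alpha .
\]
The same holds for $\check U-S_U$ if $\check U$ is an upper confidence limit for $\See$.
\end{theorem}

Under the conditions of Corollary~\ref{cor:const}, every valid limit must therefore overshoot the sharp bound by $\{1-o(1)\}\psi$ in some population. Ours overshoot by at most $\{1+o(1)\}\psi$, with the probability stated in (i).

These limits also give an interval for $R_\tau^2$. Let $\widehat S_{\delta\delta}=\widehat\Delta-(n^{-1}\sum_i\widehat\tau_i)^2$ and $a_\pm=\max(\widehat S_{\delta\delta}\pm e_\Delta/\alpha,0)$.

\begin{corollary}\label{cor:r2}
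If $\Stt>0$, then with probability at least $1-2\alpha$,
\[
\frac{a_-}{a_-+\widehat U}\le R^2_\tau\le\frac{a_+}{a_++\max(\widehat L,0)},
\]
where $0/0$ is read as $0$ on the left and as $1$ on the right.
\end{corollary}

\subsection{Unbounded outcomes}\label{sec:unbounded}

Now consider a sequence of experiments with real-valued outcomes. We use the following condition, which is implied by bounded moments of any order greater than two.

\begin{condition}\label{cond:ui}
For $t=0,1$, $\lim_{a\to\infty}\limsup_{n}n^{-1}\sum_iY_i(t)^2I\{|Y_i(t)|>a\}=0$.
\end{condition}

Truncate the outcomes at $\pm a_n$, where $a_n=(\psi+K/n)^{-1/4}$, and rescale them to $[0,1]$. Then apply $\widehat S_L$ and $\widehat S_U$ and multiply by $4a_n^2$.

\begin{theorem}\label{thm:iff}
Suppose that $B$ is bounded and $K=o(n)$. If $J=o(n)$, the truncated estimators are consistent for $S_L$ and $S_U$ along every sequence of populations satisfying Condition~\ref{cond:ui}. Otherwise, no estimator of either bound is consistent along every sequence of binary populations.
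\end{theorem}

When all units are enrolled in the experiment, as they are here, this weakens each of the three consistency conditions of \citet{wang}. It also shows that the condition on $J$ cannot be weakened further.

\section{Continuous covariates}

Suppose that each unit has covariates $W_i\in[0,1]^d$. If their values are distinct, conditioning on them produces strata of size one, and Theorem~\ref{thm:main} rules out estimating the finite population bounds. We therefore ask for two things. The interval should cover $Q$ for every finite population. If the units happen to be a random sample, it should also approach the sharp bounds of the sampled distribution.

Let $P$ be a distribution of $\{W,Y(1),Y(0)\}$, with conditional distribution functions $F_t(\cdot\mid W)$. The sharp bounds on $E(\tau^2)$ are
\[
Q_L(P)=E\int_0^1\{F_1^{-1}(u\mid W)-F_0^{-1}(u\mid W)\}^2\d u
\]
and $Q_U(P)$, defined with $F_0^{-1}(1-u\mid W)$ in the second term. Partition $[0,1]^d$ into dyadic cubes of side $2^{-k}$, and let $C_k(W)$ be the cube containing $W$. We measure smoothness by
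\[
\eta_k(P)=\sum_{t=0,1}E\int_0^1\bigl|F_t(y\mid W)-F_t\{y\mid C_k(W)\}\bigr|\d y,
\]
and let $\mathcal P(s,L)$ be the set of $P$ with $\eta_k(P)\le L2^{-ks}$ for all $k\ge0$. We make no assumption about densities. If the conditional distributions are H\"older of order $s\le1$ in the Wasserstein-1 distance, then $P\in\mathcal P(s,L)$ for a suitable $L$. The case $s=1$ of that H\"older condition is the assumption of \citet{lina}.

For $z\in\mathbb R^m$, define
\[
\widetilde g(z)=\frac2\pi\int_0^{A_m}\Bigl\{1-\re\prod_l(1+\ii\omega z_l)\Bigr\}\frac{\d\omega}{\omega^2},\qquad
A_m=\frac1{2B}\sqrt{\frac{\log(m+1)}m},
\]
and let $\beta(m)=4/A_m+(m+1)^{1/4}$. For each $k=0,\ldots,k_n$, where $k_n=\lceil\log_2n\rceil$, take the nonempty cubes of side $2^{-k}$ as strata and compute
\[
\widetilde\Lambda_k=\frac1n\iint\sum_j\widetilde g(\widehat\zeta_i:i\in\I_j),\qquad
\widetilde b_k=\frac1n\sum_j\beta(m_j).
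\]
With $\widetilde e=3B(n+1)^{1/8}(1+\log n)/\sqrt n$, the limits are
\begin{align*}
\widetilde Q_L&=\max_k(\widetilde\Lambda_k-\widetilde b_k)-\widehat M-2(k_n+1)\widetilde e/\alpha,\\
\widetilde Q_U&=1-\max_k(\widetilde\Lambda^*_k-\widetilde b_k)-\widehat M+2(k_n+1)\widetilde e/\alpha .
\end{align*}
They depend on neither $s$ nor $L$.

\begin{theorem}\label{thm:cont}
(i) For every finite population and all covariate values, $\pr(\widetilde Q_L\le Q\le\widetilde Q_U)\ge1-\alpha$.

Suppose in addition that the units are independent draws from $P$, $B$ is bounded, and $\alpha$ and $d$ are fixed.

(ii) For every $P$, $E|\widetilde Q_L-Q_L(P)|+E|\widetilde Q_U-Q_U(P)|\to0$.

(iii) For $0<s\le1$ and $L>0$, this sum is $O\{(n\log n)^{-s/(2s+d)}\}$ uniformly over $\mathcal P(s,L)$.

(iv) For such $s$ and $L$, there is $c>0$ such that, for large $n$, every estimator of $Q_L(P)$ or $Q_U(P)$ has expected absolute error at least $c(n\log n)^{-s/(2s+d)}$ for some $P\in\mathcal P(s,L)$.
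\end{theorem}

The lower bound applies also to estimators that use $s$ and have no finite population guarantee. Randomization validity and adaptation thus cost nothing in rate. The logarithmic gain over Theorem~\ref{thm:main} is possible because the target no longer includes the chance imbalance of the units at hand. To obtain an interval for $\See$ with coverage $1-2\alpha$, subtract $\widehat\Delta$ and widen each side by $e_\Delta/\alpha$.

\section{Noncompliance}

Let $D_i(t)$ be the treatment received under assignment $t$, and let $D_i=D_i(T_i)$. Following \citet{air}, assume that $D_i(1)\ge D_i(0)$ and that $Y_i(1)=Y_i(0)$ whenever $D_i(1)=D_i(0)$. Only Compliers, who have $D_i(1)>D_i(0)$, then contribute to $Q$. We bound the total variation $\Stt$, so $K=1$. Its only unidentified component is the idiosyncratic variation among Compliers \citep[Theorem 8]{dfm}.

Redefine $Q_L$ and $Q_U$ by re-pairing outcomes among the Compliers of each stratum, and keep $S_L=Q_L-\bar\tau^2$ and $S_U=Q_U-\bar\tau^2$. Although Compliers cannot be recognized, it suffices to let the treatment received select the threshold:
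\[
\widehat\zeta_i=\frac{2T_i-1}{p_{T_i}}\Bigl[I\{Y_i^\obs>D_ix+(1-D_i)y\}-\tfrac12\Bigr],\qquad
\widehat M=\frac1n\sumn\frac{(2T_i-1)(2D_i-1)}{p_{T_i}}\,v(Y_i^\obs).
\]
The star now replaces $Y_i^\obs$ by $1-Y_i^\obs$ when $D_i=0$. The leading $1$ in $\widehat S_U$ becomes the usual estimate of the proportion of Compliers, $\widehat\pi_c=n^{-1}\sum_i(2T_i-1)(D_i-\frac12)/p_{T_i}$.

\begin{theorem}\label{thm:nc}
With these changes and $K=1$, Theorems~\ref{thm:main} and~\ref{thm:ci} hold, with the same constants, over all populations satisfying the two assumptions above.
\end{theorem}

The worst case is thus no worse than under full compliance, and no lower bound on the proportion of Compliers is needed.

\section{Conclusion}

The number $\psi$ describes the cost of conditioning on a set of strata. Half of it is the worst-case error in estimating the sharp bounds, and all of it is the worst-case overshoot of a valid confidence limit. Since it depends only on the stratum sizes, it can be computed before any outcome is observed.

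Several questions remain. First, the lower-order terms in our confidence limits use crude inequalities, and they would need refinement for use in small experiments. Second, when $n\psi^2$ is bounded we obtain the order of the minimax risk but not its constant. Third, Theorem~\ref{thm:cont} does not exploit smoothness beyond order one. Its lower bound concerns average smoothness, so we do not determine the best power of $\log n$ for the smaller class of pointwise Lipschitz conditional distributions.

\appendix
\setcounter{lemma}{0}
\setcounter{equation}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesection}{Appendix~\Alph{section}}

\section{Lemmas and Proofs}

We regard each estimator as a function on all of $\{0,1\}^n$, with $p_1$ and $p_0$ held fixed. Write $E^\circ$ for expectation under independent Bernoulli$(p_1)$ assignments. Under $E^\circ$ the scores $\widehat\zeta_i(x,y)$ are independent with means $\zeta_i(x,y)$, and $E^\circ\widehat M=M$.

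We use the bounded-differences form of the Efron--Stein inequality: a function of $n$ independent variables that changes by at most $c$ when any one of them changes has variance at most $nc^2/4$. The first lemma transfers this to complete randomization by a coupling in the style of \citet{hajek}.

\begin{lemma}\label{lem:couple}
If $f:\{0,1\}^n\to\mathbb R$ changes by at most $c/n$ when one coordinate changes, then $E|f(\bm T)-E^\circ f|\le c/\sqrt n$.
\end{lemma}

\begin{proof}
Draw a Bernoulli assignment $\bm T^\circ$, with $N$ treated units. Switch a uniformly chosen set of $|N-n_1|$ units out of the arm that is too large. By symmetry, the result $\bm T$ is completely randomized. Since $E|N-n_1|\le\sqrt n/2$, we have $E|f(\bm T)-f(\bm T^\circ)|\le c/(2\sqrt n)$. The Efron--Stein inequality gives the same bound for $E|f(\bm T^\circ)-E^\circ f|$.
\end{proof}

\begin{lemma}\label{lem:g}
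(a) Let $z_1,\ldots,z_m$ be independent and bounded, with means $\zeta_l\in\{-1,0,1\}$. For $\lambda>0$,
\[
-\frac{4\sqrt m}{\pi\lambda}\le Eg_\lambda(z)-\Bigl|\sum_l\zeta_l\Bigr|\le\kappa(m)+\frac{4\sqrt m}{\pi\lambda}.
\]
If the $z_l$ take values in $\{-1,1\}$, then $0\le Eg_0(z)-|\sum_l\zeta_l|\le\kappa(m)$.

(b) On $[-B,B]^m$, changing one coordinate changes $g_\lambda$ by at most $4B\exp(2B^2\lambda^2)$.
\end{lemma}

\begin{proof}
(a) Let $Z_l\in\{-1,1\}$ be independent with means $\zeta_l$. Their sum is $\sum_l\zeta_l$ plus at most $m$ independent symmetric signs. Jensen's inequality and the triangle inequality give
\[
0\le E\Bigl|\sum_lZ_l\Bigr|-\Bigl|\sum_l\zeta_l\Bigr|\le\kappa(m),
\]
which proves the second claim. For the first, note that
\[
E\prod_l(\cos\omega+\ii z_l\sin\omega)=\prod_l(\cos\omega+\ii\zeta_l\sin\omega)=E\exp\Bigl(\ii\omega\sum_lZ_l\Bigr).
\]
The identity $|a|=(2/\pi)\int_0^\infty(1-\cos\omega a)\,\omega^{-2}\d\omega$ then yields
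\[
Eg_\lambda(z)-E\Bigl|\sum_lZ_l\Bigr|=\frac2\pi\int_{\lambda/\sqrt m}^\infty
E\Bigl\{\cos\Bigl(\omega\sum_lZ_l\Bigr)-\cos\Bigl(\omega\sum_lz_l\Bigr)\Bigr\}\frac{\d\omega}{\omega^2}.
\]
The right side is at most $4\sqrt m/(\pi\lambda)$ in absolute value.

(b) Put $a_l=\exp(\ii\omega z_l)$ and $b_l=\cos\omega+\ii z_l\sin\omega$. Comparing both with $1+\ii\omega z_l$ gives $|a_l-b_l|\le(B^2+1+B)\omega^2/2\le2B^2\omega^2$. Since $|a_l|=1$, expanding the product gives
\[
\Bigl|\prod_{l>1}a_l-\prod_{l>1}b_l\Bigr|\le\exp(2B^2m\omega^2)-1 .
\]
Now change $z_1$, and let $\delta a$ and $\delta b$ be the resulting changes in $a_1$ and $b_1$. The difference of the two full products changes by
\[
(\delta a-\delta b)\prod_{l>1}a_l+\delta b\Bigl(\prod_{l>1}a_l-\prod_{l>1}b_l\Bigr).
\]
Its modulus is at most $4B^2\omega^2+2B\omega\{\exp(2B^2m\omega^2)-1\}$. The integral in $g_\lambda$ therefore changes by at most
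\[
4B^2\lambda+2B\int_0^\lambda\frac{\exp(2B^2u^2)-1}u\d u\le4B^2\lambda+B\exp(2B^2\lambda^2)\le3B\exp(2B^2\lambda^2).
\]
Here we used $\exp(w)-1\le w\exp(w)$ and $2B\lambda\le\exp(2B^2\lambda^2)$. The first term of $g_\lambda$ changes by at most $2B$, and $2+6/\pi<4$.
\end{proof}

\begin{lemma}\label{lem:delta}
$E|\widehat\Delta-\Delta|\le e_\Delta$ and $E|\widehat S_{\delta\delta}-\Sdd|\le e_\Delta$.
\end{lemma}

\begin{proof}
We have $\widehat\tau_i-\tau_i=c_i(T_i-p_1)$ for constants $|c_i|\le1/(2p_1p_0)$. The covariance matrix of $\bm T$ is $p_1p_0n/(n-1)$ times a projection. Hence the eigenvalues of the covariance matrix of $\widehat\btau$ are at most $1/(2p_1p_0)\le2B$. Write
\[
n(\widehat\Delta-\Delta)=2(\bH\btau)^\T(\widehat\btau-\btau)+\|\bH(\widehat\btau-\btau)\|^2 .
\]
Since $\|\bH\btau\|^2\le n$, the two terms have expected absolute values at most $2\sqrt{2Bn}\le3B\sqrt n$ and $2BK$. For $\Sdd$, replace $\bH$ by the projection $\bH-n^{-1}\bm1\bm1^\T$.
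\end{proof}

\paragraph{Lemma~\ref{lem:rep}: The threshold representation.}

\begin{proof}
Direct integration gives
\[
\iint|\zeta_i|=Y_i(1)\{1-Y_i(0)\}+Y_i(0)\{1-Y_i(1)\}=\tau_i^2+v\{Y_i(1)\}+v\{Y_i(0)\},
\]
which is the first identity. The second follows from $(a-b)^2+(a+b-1)^2=1-2v(a)-2v(b)$.

Re-pairing within strata leaves $\Lambda$ and $M$ unchanged, and $Q\ge\Lambda-M$ by the triangle inequality. Under the rank-preserving pairing, the sets $\{i\in\I_j:Y_i(1)>x\}$ and $\{i\in\I_j:Y_i(0)>y\}$ are nested. The nonzero $\zeta_i$ in a stratum then share a sign, so equality holds and $Q_L=\Lambda-M$. Finally, $M^*=M$, so $Q_U=1-2M-Q_L^*=1-M-\Lambda^*$.
\end{proof}

\paragraph{Theorem~\ref{thm:main}: The minimax risk.}
The upper bound separates a bias that we can locate within an interval of length about $\psi$ from a smaller random error. The lower bound uses two priors that generate the same data.

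\begin{proof}[Proof of (i)]
Apply Lemma~\ref{lem:g}(a) to each stratum and each pair of thresholds. Since $\sqrt m\le\sqrt3\kappa(m)$ and $4\sqrt3/\pi<3$,
\[
-b_n\le E^\circ\widehat\Lambda-\Lambda\le\psi+b_n .
\]
The same holds for the starred quantities. Define the nonrandom centers
\[
\theta_L=E^\circ\widehat\Lambda-M-\Delta-\psi/2,\qquad \theta_U=1-M-E^\circ\widehat\Lambda^*-\Delta+\psi/2 .
\]
Changing one assignment changes $n\widehat\Lambda$ and $n\widehat\Lambda^*$ by at most $4B\exp(2B^2\lambda^2)$, and $n\widehat M$ by at most $B/2$. Lemmas~\ref{lem:rep}, \ref{lem:couple} and~\ref{lem:delta} therefore give, for either bound $S$ and its center $\theta$,
\begin{equation}\label{eq:center}
|\theta-S|\le\psi/2+b_n,\qquad E|\widehat S-\theta|\le e_n .
\end{equation}
This proves the first inequality.

The second is immediate in the balanced case. Otherwise, let $u=n\psi^2$, so that $u\ge1/3$ by \eqref{eq:psi}. Then $b_n=3\sqrt8Br_n$ and
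\[
\frac{\exp(2B^2\lambda^2)}{\sqrt n}=\psi\,\frac{(2+u)^{1/4}}{\sqrt u}\le Cr_n ,
\]
because $(2+u)^{1/4}\sqrt{\log(2+u)/u}$ is bounded on $u\ge1/3$.
\end{proof}

\begin{proof}[Proof of (ii)]
Draw the $Y_i(1)$ as independent Bernoulli$(1/2)$ variables. Under prior 0 set $Y_i(0)=Y_i(1)$, and under prior 1 set $Y_i(0)=1-Y_i(1)$. Under both priors the observed outcomes, given $\bm T$, are independent Bernoulli$(1/2)$. The data thus have the same distribution.

Define the observable signs $\xi_i=(2T_i-1)(2Y_i^\obs-1)$ and the statistics
\[
G=\frac1n\sum_j\Bigl|\sum_{i\in\I_j}\xi_i\Bigr|,\qquad
G'=\frac1n\sum_j\Bigl|\sum_{i\in\I_j}(2Y_i^\obs-1)\Bigr|,\qquad
Z=\frac1n\bm\xi^\T\bH\bm\xi\ge0 .
\]
Then $EG=EG'=\psi$ and $EZ=K/n$, and $G$ and $G'$ have variance at most $1/n$. We have $\tau_i=0$ under prior 0 and $\tau_i=\xi_i$ under prior 1, and $M=0$ under both. Lemma~\ref{lem:rep} gives
\begin{equation}\label{eq:priors}
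\begin{array}{lll}
\text{prior 0:}&\See=S_L=0,&S_U=1-G';\\[2pt]
\text{prior 1:}&S_L=G-Z,&\See=S_U=1-Z .
\end{array}
\end{equation}
For any estimator $\check S$ of $S_L$, the average of the two Bayes risks is therefore
\[
\tfrac12E\{|\check S|+|\check S-(G-Z)|\}\ge\tfrac12E(G-Z)=\frac\psi2-\frac K{2n}.
\]
The worst-case risk is at least this average. For $S_U$, the two values in \eqref{eq:priors} differ by $G'-Z$, and the same argument applies. We used only that $\bm T$ is independent of the potential outcomes.
\end{proof}

Corollary~\ref{cor:const} follows because $n\psi^2\to\infty$ implies $r_n=o(\psi)$. For equal strata of size $m$ we have $\psi=\kappa(m)/m$. Then $n\psi^2\ge J/3$, and $J=o(n\psi)$ when $m\to\infty$.

\paragraph{Theorem~\ref{thm:ci}: Confidence limits.}

\begin{proof}
(i) By \eqref{eq:center} and Markov's inequality, both $|\widehat S_L-\theta_L|$ and $|\widehat S_U-\theta_U|$ are at most $2e_n/\alpha$ with probability at least $1-\alpha$. The first part of \eqref{eq:center} then gives the stated inequalities.

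(ii) Under prior 0, validity gives $\pr(\check L\le0)\ge1-\alpha$. This event depends only on the data and any auxiliary randomness, so it has the same probability under prior 1. Since $E(|G-\psi|+Z)\le n^{-1/2}+K/n$, we have $G-Z\ge\psi-(n^{-1/2}+K/n)/\alpha$ with probability at least $1-\alpha$. By \eqref{eq:priors}, the event in the theorem has probability at least $1-2\alpha$ under prior 1. It therefore does so for some population in the support of that prior.

For upper limits, validity under prior 1 gives $\pr(\check U\ge1-Z)\ge1-\alpha$. Under prior 0 this event says that $\check U-S_U\ge G'-Z$, and we conclude in the same way.
\end{proof}

For Corollary~\ref{cor:r2}, Lemma~\ref{lem:delta} gives $a_-\le\Sdd\le a_+$ with probability at least $1-\alpha$. Combine this with Theorem~\ref{thm:ci}(i), noting that $R_\tau^2$ increases in $\Sdd$ and decreases in $\See$.

\paragraph{Theorem~\ref{thm:iff}: The threshold for consistency.}

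\begin{proof}
If $J=o(n)$, then $\psi\to0$ by \eqref{eq:psi}, so $a_n\to\infty$. Since $r_n\le C\psi$, Theorem~\ref{thm:main} bounds the expected error for the truncated population by $O\{a_n^2(\psi+K/n)\}=o(1)$.

By the triangle inequality, truncation changes $\sqrt\Delta$, and $\sqrt Q$ under every re-pairing, by at most
\[
\sum_{t=0,1}\Bigl[\frac1n\sumn Y_i(t)^2I\{|Y_i(t)|>a_n\}\Bigr]^{1/2}.
\]
The same bound then holds for $\sqrt{Q_L}$ and $\sqrt{Q_U}$. Under Condition~\ref{cond:ui} this bound tends to zero and all these square roots remain bounded. Truncation therefore changes $S_L$ and $S_U$ by $o(1)$.

Conversely, both bounds lie in $[-1,1]$ for binary populations, so we may restrict any estimator to that range. Consistency along a sequence of worst-case populations would then make the worst-case risk tend to zero. By Theorem~\ref{thm:main}(ii) and \eqref{eq:psi}, this risk is at least $(J-K)/(2n)$, so $J=o(n)$.
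\end{proof}

\paragraph{Theorem~\ref{thm:cont}: Continuous covariates.}
The function $\widetilde g$ is affine in each coordinate, so its expectation at independent arguments is its value at their means. The next lemma shows that this value never much exceeds the sum of the absolute means, which gives validity. It nearly equals that sum when the means share a sign, which gives sharpness.

\begin{lemma}\label{lem:contour}
Let $t\in[-1,1]^m$ and $V=\sum_l|t_l|$.

(a) $\widetilde g(t)\le V+\beta(m)$.

(b) If all $t_l\ge0$ or all $t_l\le0$, then $\widetilde g(t)\ge V-\beta(m)$.

(c) On $[-B,B]^m$, each partial derivative of $\widetilde g$ is at most $\ell_m=(m+1)^{1/8}(1+\log m)$ in absolute value.
\end{lemma}

\begin{proof}
Write $A=A_m$, $f(\omega)=\prod_l(1+\ii\omega t_l)$ and $\sigma=\sum_lt_l$. Since $\widetilde g(-t)=\widetilde g(t)$, we may assume $\sigma\ge0$. The function $\{1-f(\omega)+\ii\omega\sigma\}/\omega^2$ is a polynomial, and its integral over $[-A,A]$ is $\pi\widetilde g(t)$. Let $\mathcal C$ be the upper semicircle from $A$ to $-A$. Cauchy's theorem gives
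\[
\widetilde g(t)=\sigma-\frac2{\pi A}+\frac1\pi\int_{\mathcal C}\frac{f(\omega)}{\omega^2}\d\omega .
\]
At $\omega=A\exp(\ii\phi)$ we have $|1+\ii\omega t_l|^2=1-2t_lA\sin\phi+t_l^2A^2$. Hence $|f(\omega)|\le\exp(VA^2/2-\sigma A\sin\phi)$. Since $\int_0^\pi\exp(-a\sin\phi)\d\phi\le\pi\min(1,1/a)$, the last term in the display has modulus at most
\[
R=A^{-1}\exp(VA^2/2)\min\{1,1/(\sigma A)\}.
\]
Put $\Gamma=\exp(mA^2/2)$, so that $1\le\Gamma\le(m+1)^{1/8}$ and $\exp(VA^2/2)\le\Gamma$. There are three cases.
\begin{itemize}
\item If $VA^2\le2$, then $R\le3/A$.
\item If $VA^2>2$ and $\sigma\ge V/2$, then $R\le\Gamma/(\sigma A^2)\le\Gamma$.
\item If $VA^2>2$ and $\sigma<V/2$, then $R\le\Gamma/A\le A^{-2}+\Gamma^2/4\le V/2+\Gamma^2/4$.
\end{itemize}
In the first two cases $|\widetilde g(t)-\sigma|\le\beta(m)$. In the third, $\widetilde g(t)\le\sigma+R\le V+\beta(m)$. This proves (a). It also proves (b), because there $\sigma=V$ and the third case cannot occur.

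For (c), the derivative in $z_1$ is $(2/\pi)\int_0^A\im\prod_{l>1}(1+\ii\omega z_l)\,\omega^{-1}\d\omega$. The product has modulus at most $\exp(mB^2A^2/2)=(m+1)^{1/8}$ and an argument of size at most $mB\omega$. Since $mBA\le m$, we have $\int_0^A\min(1,mB\omega)\,\omega^{-1}\d\omega\le1+\log m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}(i)]
Lemmas~\ref{lem:contour}(a) and~\ref{lem:rep} give $E^\circ\widetilde\Lambda_k-\widetilde b_k\le n^{-1}\iint\sum_i|\zeta_i|=Q+M$, and likewise with stars. Since $Q+Q^*=1-2M$,
\[
E^\circ(\widetilde\Lambda_k-\widetilde b_k-\widehat M)\le Q\le E^\circ(1-\widetilde\Lambda_k^*+\widetilde b_k-\widehat M).
\]
By Lemma~\ref{lem:contour}(c), one assignment changes either statistic by at most $(2B\ell_n+B/2)/n$. By Lemma~\ref{lem:couple}, each has expected absolute deviation at most $\widetilde e$ from its $E^\circ$ mean. Markov's inequality and a union bound over the $2(k_n+1)$ statistics complete the proof.
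\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}(ii) and (iii)]
For given thresholds, let $\mu(W)=E(\zeta\mid W)=F_0(y\mid W)-F_1(x\mid W)$ and $\mu_k(W)=E\{\zeta\mid C_k(W)\}$. Define
\[
\Lambda(P)=\iint E|\mu(W)|,\qquad \Lambda_k(P)=\iint E|\mu_k(W)|,\qquad M(P)=EM .
\]
The proof of Lemma~\ref{lem:rep}, applied conditionally on $W$, gives $Q_L(P)=\Lambda(P)-M(P)$ and $Q_U(P)=1-M(P)-\Lambda^*(P)$. Jensen's inequality and the triangle inequality give $0\le\Lambda(P)-\Lambda_k(P)\le\eta_k(P)$. Starring does not change $\eta_k(P)$, so it suffices to treat the lower bound.

We approximate $\widetilde\Lambda_k$ in three steps.

First, given the units, Lemma~\ref{lem:couple} shows that it differs from $n^{-1}\iint\sum_j\widetilde g(\zeta_i:i\in\I_j)$ by at most $2B\ell_n/\sqrt n$ in expected absolute value.

Second, given the cube labels $C_k(W_i)$, the units are independent and each changes this quantity by at most $2\ell_n/n$. It thus differs by at most $\ell_n/\sqrt n$, in the same sense, from its conditional mean $n^{-1}\iint\sum_j\widetilde g\{\mu_k(W_i):i\in\I_j\}$.

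Third, $\mu_k$ is constant on each cube. By Lemma~\ref{lem:contour}(a) and (b), this conditional mean is within $\widetilde b_k$ of $n^{-1}\sum_i\iint|\mu_k(W_i)|$. The latter has mean $\Lambda_k(P)$ and variance at most $1/n$.

Together these steps give
\[
|\widetilde\Lambda_k-\Lambda_k(P)|\le\widetilde b_k+R_k,\qquad R_k\ge0,\quad ER_k\le2\widetilde e .
\]
For any $k\le k_n$, therefore,
\[
\Lambda(P)-\eta_k(P)-2\widetilde b_k-R_k\le\max_{k'}(\widetilde\Lambda_{k'}-\widetilde b_{k'})\le\Lambda(P)+\sum_{k'}R_{k'} .
\]
Since $E|\widehat M-M(P)|=O(n^{-1/2})$, it follows that
\begin{equation}\label{eq:oracle}
E|\widetilde Q_L-Q_L(P)|\le\eta_k(P)+2E\widetilde b_k+O(n^{-3/8}\log^2n),
\end{equation}
uniformly in $P$.

Choose $k$ with $2^k$ of order $(n\log n)^{1/(2s+d)}$. For large $n$, we have $k\le k_n$ and $2^{kd}\le n^{1-\epsilon}$ for some fixed $\epsilon>0$. Note that $\beta(m)=O[\{m/\log(m+1)\}^{1/2}]$. Cubes with at most $n^{\epsilon/2}$ units contribute $O(2^{kd}n^{\epsilon/4-1})$ to $\widetilde b_k$, which is $O\{(2^{kd}/n)^{1/2}n^{-\epsilon/4}\}$. By the Cauchy--Schwarz inequality, the other cubes contribute $O[\{2^{kd}/(n\log n)\}^{1/2}]$. Thus $\widetilde b_k=O\{(n\log n)^{-s/(2s+d)}\}$.

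On $\mathcal P(s,L)$, the term $\eta_k(P)$ obeys the same bound. The last term of \eqref{eq:oracle} is smaller, because $s/(2s+d)\le1/3<3/8$. This proves (iii). For arbitrary $P$, use the choice of $k$ for $s=1$. Then $k\to\infty$, and $\eta_k(P)\to0$ by martingale convergence and dominated convergence. This proves (ii).
\end{proof}

For (iv) we need two priors that share many moments but differ in their mean absolute values. As in \citet{han}, they must also have small absolute moments. The following construction is explicit.

\begin{lemma}\label{lem:priors}
There are constants $c_1,C_1>0$ with the following property. For every integer $q\ge1$, there are distributions $\nu_+$ and $\nu_-$ on $[-1,1]$ that have the same first $2q$ moments and satisfy
\[
\int|\theta|\d\nu_\pm\le C_1/q,\qquad \int|\theta|\d\nu_+-\int|\theta|\d\nu_-\ge c_1/q .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the probability density on $[-\pi,\pi]$ proportional to $\{\sin(qu/2)/\sin(u/2)\}^4$. It is a multiple of the squared Fej\'er kernel. It is therefore a trigonometric polynomial of degree $2q-2$ whose coefficients $\varphi_l=\int\varphi(u)\cos(lu)\d u$ are nonnegative. The normalizing integral has order $q^3$. Hence $\varphi(0)\ge cq$ and $\varphi(u)\le Cq\min\{1,(q|u|)^{-4}\}$, which gives $\int|u|\varphi(u)\d u\le C'/q$.

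Let $\nu_\pm$ be the law of $\sin u$ when $u$ has density $\varphi(u)\{1\mp\cos(4qu)\}$. For $0\le l\le2q$, the function $\varphi(u)\sin^lu$ has degree less than $4q$ and is orthogonal to $\cos(4qu)$. So both are probability distributions and their moments agree. Also, $\int|\theta|\d\nu_\pm\le2C'/q$.

Finally, $|\sin u|=(2/\pi)\sum_{l\text{ even}}\exp(\ii lu)/(1-l^2)$, where the sum is over all even integers. Since $\sum_{l\text{ even}}\varphi_l=\pi\{\varphi(0)+\varphi(\pi)\}$,
\[
\int|\theta|\d(\nu_+-\nu_-)=\frac4\pi\sum_{\substack{l\text{ even}\\|l|\le2q-2}}\frac{\varphi_l}{(4q+l)^2-1}\ge\frac{\varphi(0)}{9q^2}\ge\frac c{9q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}(iv)]
Let $k$ be the least integer with $2^k\ge(n\log n)^{1/(2s+d)}$. Set $J=2^{kd}$, $q=\lceil\log n\rceil$ and $a=c_0q2^{-ks}$, where $c_0>0$ is a small constant. For large $n$ we have $a\le1$ and $J\le n$.

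Let $W$ be uniform and let $Y(0)$ be an independent Bernoulli$(1/2)$ variable. On cube $j$, let $Y(1)$ be Bernoulli$\{(1+a\theta_j)/2\}$. With $\bar\theta=J^{-1}\sum_j|\theta_j|$,
\[
Q_L(P)=1-Q_U(P)=a\bar\theta/2 .
\]
Moreover, $\eta_{k'}(P)\le a\bar\theta$ for $k'<k$, and $\eta_{k'}(P)=0$ for $k'\ge k$.

Draw the $\theta_j$ independently from $\nu_+$ under one prior and from $\nu_-$ under the other. Since $J^{-1/2}=o(1/q)$, under either prior $\bar\theta$ is within $c_1/(4q)$ of its mean with probability $1-o(1)$. On these events, $P\in\mathcal P(s,L)$ if $c_0$ is small enough. Also on these events, the values of either bound under the two priors are separated by at least $ac_1/(4q)=c_0c_12^{-ks}/4$.

It remains to compare the two distributions of the data. Condition on the assignments and covariates, and let $N_j$ be the number of treated units in cube $j$. Given $\theta_j$, their outcomes have likelihood ratio $\prod_i\{1+a\theta_j(2Y_i^\obs-1)\}$ relative to fair coins. Expand this in products of distinct signs $2Y_i^\obs-1$, which are orthonormal under fair coins. Terms of degree at most $2q$ have the same average under both priors. The total variation distance $\mathrm{TV}_j$ between the two mixtures for this cube therefore satisfies
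\[
\mathrm{TV}_j^2\le\sum_{l>2q}\binom{N_j}la^{2l}.
\]
Now $E\binom{N_j}l\le(n/J)^l/l!$ and $na^2/J\le c_0^2q^2/\log n\le2c_0^2q$. Take $c_0^2\le\exp(-3)$ and use $l!\ge l^l\exp(-l)$. Then
\[
E(\mathrm{TV}_j^2)\le\sum_{l>2q}\exp(-2l)\le n^{-4}.
\]
The cubes are conditionally independent, and the control outcomes have the same law under both priors. The total variation distance for the full data is thus at most $Jn^{-2}=o(1)$.

Conditioning each prior on its event above changes this distance by $o(1)$. Every test between the conditioned priors then has error probabilities summing to $1-o(1)$. So under one of them, any estimator errs by at least half the separation with probability at least $1/2-o(1)$. The separation has order $(n\log n)^{-s/(2s+d)}$.
\end{proof}

\paragraph{Theorem~\ref{thm:nc}: Extending to noncompliance.}

\begin{proof}
The mean of the new score is
\[
\zeta_i=I[Y_i(1)>D_i(1)x+\{1-D_i(1)\}y]-I[Y_i(0)>D_i(0)x+\{1-D_i(0)\}y].
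\]
This equals the earlier $\zeta_i$ for Compliers and vanishes for all other units, with or without stars. Similarly, only Compliers contribute to $M=E^\circ\widehat M$, and $E^\circ\widehat\pi_c$ is their proportion $\pi_c$. Applying the proof of Lemma~\ref{lem:rep} to the Compliers gives $Q_L=\Lambda-M$ and $Q_U=\pi_c-M-\Lambda^*$.

The scores still lie in $[-B,B]$, have means in $\{-1,0,1\}$, and are signs in a balanced experiment. Lemma~\ref{lem:g} therefore applies, and Lemma~\ref{lem:delta} is unaffected. One assignment changes $n\widehat M$ by at most $B$ and $n\widehat\pi_c$ by at most $2B$. Since $4+1+2=7$, \eqref{eq:center} holds with the same $e_n$, and part (i) of both theorems follows. Part (ii) of both holds because populations consisting entirely of Compliers are allowed.
\end{proof}

\end{document}
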